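\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\def\p{\partial}
\def\scri{{\mathscr I^+}}
\def\cC{{\mathcal C}}
\def\cN{{\mathcal N}}
\def\cA{{\mathcal A}}
\def\fa{{\mathsf a}}
\def\fb{{\mathsf b}}
\def\fm{{\mathsf m}}
\def\eps{\epsilon}
\def\vp{\varphi}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Cauchy-characteristic matching of arbitrary order:\\
convergence for all time of scalar waveforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cauchy-characteristic matching (CCM) replaces the artificial outer boundary
of a Cauchy evolution by a second evolution on light cones that reach future
null infinity. The evidence that such schemes converge has so far been
experimental.

For every order $p$ we construct a fully discrete CCM scheme for the wave
equation around a Schwarzschild black hole, with no symmetry assumed of the
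field. It satisfies an exact discrete energy balance for any time step,
without artificial dissipation. On a grid refined algebraically towards null
infinity, we prove that the waveform converges with order $p$ uniformly on the
whole infinite time interval. As a consequence the scheme provably reproduces
the late-time tails, over a range of times that grows as a power of the
resolution.
\end{abstract}

\section{Introduction}

In the last few years Cauchy-characteristic matching \cite{Bishop,W} has become
a working tool of three-dimensional numerical relativity \cite{Ma1}, and it has
been used to compute the late-time tails of black hole mergers \cite{Ma2}.
Tails are weak and appear only after a long evolution. One therefore needs to
know both that a matching scheme converges and how its error depends on the
length of the run.

These questions already arise for a scalar field. Calabrese \cite{Cal} gave a
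fourth order CCM scheme for the axisymmetric wave equation on the Schwarzschild
background, and showed by experiment that it converges and yields the expected
tails. He also tried to prove stability by summation by parts (SBP). The
resulting semi-discrete problem obeys a formal estimate but generically has no
solution, because the difference operator to be inverted along the light cones
is singular.

At the continuum level, estimates are known for the characteristic problem
\cite{Fri,KW} and for matched symmetric hyperbolic model systems \cite{Gia}.
In \cite{Gia} the convergence of a second order discretization is tested
numerically, as is that of the high order characteristic code in \cite{RBP}.
The closest discrete stability proofs do not involve matching. Babiuc, Kreiss
and Winicour \cite{BKW} treat second order characteristic schemes for model
equations on periodic domains and half-planes. Stable SBP schemes that reach
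future null infinity, $\scri$, on hyperboloidal slices of Minkowski space are
given in \cite{GVHB} and, in three dimensions, in \cite{RGK}. We know of no
convergence proof for a high order CCM scheme, nor of a time-independent error
bound at $\scri$ for any scheme on a black hole background.

Stability alone does not give such a bound. The rescaled field decays as
$\tau^{-2}$ at $\scri$ and as $\tau^{-3}$ at finite radius, so it develops a layer
of width $1/\tau$ in the coordinate $1/r$. The high radial derivatives that
enter the truncation error then grow with time. This layer is familiar from
hyperboloidal computations, where it has been treated by clustering
grid-points near $\scri$ \cite{MA}.

In this work we construct, for each $p\ge1$, a CCM scheme whose error at $\scri$
satisfies
\[
\sup_{0\le\tau<\infty}|\Psi-\Psi_h|\le C\,(h^p+k^p+L^{-p}).
\]
Here $\Psi$ is the radiation field of smooth, compactly supported data, the number
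of radial grid-points is proportional to $1/h$, $k$ is the time step and $L$ is
the highest multipole retained. No relation between $h$, $k$ and $L$ is needed.
The obstruction found in \cite{Cal} is removed by letting the two grids share
one unknown and one equation at the interface. Uniformity in time comes from a
graded grid, a discrete Poincar\'e inequality that is insensitive to the
grading, and Hintz's form of Price's law \cite{Hintz}.

Section \ref{Sec:continuum} sets up the continuum problem and derives the
bounds on the exact solution that we need. Section \ref{Sec:discrete} defines
the scheme and proves solvability and the energy balance. Section
\ref{Sec:errors} contains the convergence theorem and its application to
tails. All results are analytical and refer to exact arithmetic.

\section{Scalar field around a Schwarzschild black hole}
\label{Sec:continuum}

\subsection{Cauchy and characteristic regions}

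We use the foliation of \cite{Cal}. Let $M>0$ be the mass, $t$ the Kerr-Schild
time and $r_i>2M$ the radius of the interface. Put $f=1-2M/r$ and
$\sigma=1/r$. In the Cauchy region $\cC=\{2M\le r\le r_i\}$ we set $\tau=t$. In the
characteristic region $\cN=\{0\le\sigma\le1/r_i\}$ we use the retarded time
\[
\tau=t-(r-r_i)-4M\ln\frac{r-2M}{r_i-2M}.
\]
A dot denotes $\p_\tau$.

Let $\Phi$ be a real solution of $\nabla^\mu\nabla_\mu\Phi=0$ whose data at $t=0$
are smooth and have compact support. The support may meet the horizon and may
extend beyond $r_i$. We expand $\Psi=r\Phi=\sum\psi_{\ell m}Y_{\ell m}$ in real
orthonormal spherical harmonics, drop the labels and write
$\lambda=\ell(\ell+1)$. In both regions the wave equation takes the form
\begin{equation}
\mu\ddot\psi=\gamma\,\p_x\dot\psi+\p_xF-q\psi,\qquad
F=\gamma\dot\psi+c\,\p_x\psi, \label{Eq:wave}
\end{equation}
with the following coordinate and coefficients:
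\[
\begin{array}{c|ccccc}
 & x & \mu & \gamma & c & q\\ \hline
\cC & r & 1+2M/r & 2M/r & f & (\lambda+2M/r)/r^2\\
\cN & \sigma & 0 & 1 & \sigma^2f & \lambda+2M\sigma
\end{array}
\]
In each region $x$ increases towards the interface. We label values at the
horizon, at the interface and at $\scri$ by $H$, $I$ and $\infty$. At $H$ and at
$\infty$ we have $\gamma=1$ and $c=0$, so that $F=\dot\psi$.

\subsection{Interface conditions}

With the radial derivative taken at fixed Schwarzschild time, $F$ equals
$f\p_r\psi$ in $\cC$ and $-f\p_r\psi$ in $\cN$. Hence
\begin{equation}
\psi^\cC_I=\psi^\cN_I,\qquad F^\cC_I+F^\cN_I=0. \label{Eq:match}
\end{equation}

\subsection{Late-time behaviour near future null infinity}

In estimates we use units with $M=1$ and write $s=1+\tau$. We rely on two known
facts. First, $\Psi$ is smooth up to $\sigma=0$. This follows from the standard
conformal argument \cite{Pen}, since $\Psi$ vanishes near spatial infinity.
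Second, by Theorem 1.2 of \cite{Hintz}, there is a constant $c_0$ such that, for
every $\eps>0$, large $\tau$ and all $r\ge2M$,
\begin{equation}
\left|\Phi-c_0\frac{\tau+r}{\tau^2(\tau+2r)^2}\right|
\le C_\eps\frac{\tau^{-3+\eps}}{\tau+r}. \label{Eq:Price}
\end{equation}
The same bound holds for all derivatives of the difference along
$\tau\p_\tau$, $r\p_r$ and the rotations. The time function of \cite{Hintz} differs
from $\tau$ by a function of $r$ which is bounded, together with its $r\p_r$
derivatives, in each region. Such a change does not affect the statement.

The derivatives $r\p_r=-\sigma\p_\sigma$ degenerate at $\scri$, whereas we need
ordinary ones. We need them for $\psi$ and also for its time integral
\[
W(\tau,x)=-\int_\tau^\infty\psi(\tau',x)\,d\tau',
\]
a device we borrow from the continuum theory of tails \cite{AAG}. Fix $p\ge1$
and $0<\eps<1/2$. Let $[\vp]$ be the least constant $A$ such that
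\begin{equation}
|\p_\tau^j\p_x^n\vp|\le A\,s^{-1+\eps-j}\times
\begin{cases}1&\text{in }\cC,\\ (\sigma+1/s)^{-n}&\text{in }\cN,\end{cases}
\label{Eq:class}
\end{equation}
for $\tau\ge0$ and $0\le j,n\le p+2$.

\begin{lemma}\label{L:decay}
The function $W$ solves (\ref{Eq:wave}) and (\ref{Eq:match}). The numbers
$A_{\ell m}=[\psi_{\ell m}]+[W_{\ell m}]$ are finite and decrease faster than any
power of $\ell$.
\end{lemma}

\begin{proof}
Write $\vp\in S^\alpha$ if $(s\p_\tau)^j(\sigma\p_\sigma)^n\vp=O(s^{-\alpha})$ for
all $j$ and $n$, with constants that decrease faster than any power of $\ell$.
By (\ref{Eq:Price}) and its rotational derivatives $\psi\in S^2$, so $W\in S^1$.
Being a superposition of time translates of $\psi$, $W$ solves the same
equations. Choose $R\ge r_i$ outside the support of the data. For $r\le R$ the
bounds (\ref{Eq:class}) follow at once.

Now let $r\ge R$. The field vanishes on the outgoing cone $\tau=\tau_-\le0$
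that leaves the sphere $t=0$, $r=R$. We work on $\tau\ge\tau_-$ and replace $s$ by
$1+\tau-\tau_-$, which is equivalent to it for $\tau\ge0$. Differentiating
(\ref{Eq:wave}) $n$ times gives
\[
2\p_\tau\p_\sigma^{n+1}\psi=\p_\sigma^n(q\psi)-\p_\sigma^{n+1}(\sigma^2f\p_\sigma\psi).
\]
The right hand side is a combination of $(\sigma\p_\sigma)^j\p_\sigma^n\psi$ with
$j\le2$ and, if $n\ge1$, of $\p_\sigma^{n-1}\psi$. Its coefficients are polynomials in
$\sigma$ and $\lambda$. For $n=0$ we integrate from $\tau=\infty$ at fixed
$\sigma>0$ and obtain $\p_\sigma\psi\in S^1\subset S^{1-\eps}$. For $n\ge1$ we
integrate from $\tau_-$. By induction $\p_\sigma^n\psi\in S^{2-n-\eps}$ for all $n$.
Together with $\psi\in S^2$ this gives
\begin{equation}
|\p_\tau^j\p_\sigma^n\psi|\le C_\ell\,s^{-2+\eps-j}\min(s,1/\sigma)^n, \label{Eq:psi}
\end{equation}
where $C_\ell$ denotes rapidly decreasing constants. As
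$\min(s,1/\sigma)\le2/(\sigma+1/s)$, this proves (\ref{Eq:class}) for $\psi$, and
for $W$ when $j\ge1$.

Since $W\in S^1$, it remains to show $|\p_\sigma^nW|\le C_\ell s^{n-1+\eps}$ for
$n\ge1$. This follows by integrating (\ref{Eq:psi}) from $\tau_-$, once
$\p_\sigma^nW$ is bounded there. At $\tau_-$ we have $\dot W=0$, so
$\p_\sigma(\sigma^2f\p_\sigma W)=qW$. The Frobenius exponents at $\sigma=0$ are $\ell$
and $-\ell-1$, and $W$ is bounded. Therefore
\[
W(\tau_-,\sigma)=\sum_{n\ge\ell}a_n\sigma^n,\qquad
\bigl(n(n+1)-\lambda\bigr)a_n=2Mn^2a_{n-1}.
\]
The series converges for $\sigma<1/(2M)$ and all its coefficients have the same
sign. Each $|\p_\sigma^nW(\tau_-,\cdot)|$ is thus largest at $\sigma=1/R$, where it is
at most $C_\ell$ because $W\in S^1$.
\end{proof}

\section{Summation by parts scheme}
\label{Sec:discrete}

\subsection{Cauchy and characteristic grids}
\label{Sec:grids}

In each region we take a grid that contains both end points, weights
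$\omega_j>0$, and a difference operator $D$ that annihilates constants. With
$\langle w,v\rangle=\sum_j\omega_jw_jv_j$ we require the SBP rules
\begin{equation}
\begin{aligned}
\langle Dw,v\rangle_\cC+\langle w,Dv\rangle_\cC&=w_Iv_I-w_Hv_H,\\
\langle Dw,v\rangle_\cN+\langle w,Dv\rangle_\cN&=w_Iv_I-w_\infty v_\infty .
\end{aligned}\label{Eq:SBP}
\end{equation}
A bracket without a subscript is the sum over both grids.

The following \emph{Lobatto operators} exist for every $p\ge1$; the
construction is standard \cite{Gas,HDZ}. Divide a region into elements
$K_\nu=[X_{\nu-1},X_\nu]$ of lengths $h_\nu$, $1\le\nu\le N$. Place the $p+1$
Gauss-Lobatto points in each element, and add the two quadrature weights where
elements meet. Grid values $w_j$ determine a continuous piecewise polynomial $w$
of degree $p$. We set $(Dw)_j=w'(x_j)$, except that at a junction
\begin{equation}
(Dw)(X_\nu)=\frac{h_\nu w'(X_\nu-0)+h_{\nu+1}w'(X_\nu+0)}{h_\nu+h_{\nu+1}}.
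\label{Eq:junction}
\end{equation}
The quadrature is exact in degree $2p-1$, so $\langle Dw,v\rangle=\int w'v\,dx$ in
each region, and (\ref{Eq:SBP}) holds.

For the error estimates we put $h=1/N$ and use $N$ equal elements in $\cC$. In
$\cN$ we use the graded element boundaries
\begin{equation}
X_\nu=\sigma_\nu=\frac1{r_i}\left(\frac{\nu}{N}\right)^\beta,\qquad
\beta\ge1,\quad\beta>\frac{2p}3. \label{Eq:graded}
\end{equation}
At fourth order one can take $\beta=3$.

\subsection{Interface treatment}

The discrete field $\psi_h$ has a single value at the interface. By a
\emph{grid-function} we always mean a function on the two grids with this
property. Derivatives and coefficients are evaluated on each grid separately.
The only other unknown is $T_h$, which approximates $\dot\psi$ on the Cauchy grid.
Define
\[
F_h=\gamma\dot\psi_h+cD\psi_h,\qquad
Q=\mu\dot T_h-\gamma D\dot\psi_h-DF_h+q\psi_h .
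\]
The semi-discrete system is
\begin{align}
&\dot\psi_h=T_h&&\text{on the Cauchy grid},\label{Eq:s1}\\
&Q_j=0&&\text{at all points except }I,\label{Eq:s2}\\
&\omega_I^\cC Q_I^\cC+\omega_I^\cN Q_I^\cN+F_{h,I}^\cC+F_{h,I}^\cN=0.\label{Eq:s3}
\end{align}
The characteristic equation is thus not imposed by itself at the interface,
which is what overdetermines the system in \cite{Cal}. It is merged with the
Cauchy equation and with the flux condition in (\ref{Eq:match}).

\subsection{Treatment of the horizon and of future null infinity}

Both are ordinary grid-points, at which (\ref{Eq:s2}) holds with finite
coefficients. They appear explicitly when the scheme is summed by parts. Let
\begin{align*}
\fm(w,v)&=\langle\mu w,v\rangle_\cC,\\
\fb(w,v)&=\langle\gamma w,Dv\rangle-\langle\gamma Dw,v\rangle+w_Hv_H+w_\infty v_\infty,\\
\fa(w,v)&=\langle cDw,Dv\rangle+\langle qw,v\rangle .
\end{align*}
By (\ref{Eq:SBP}), equations (\ref{Eq:s2}) and (\ref{Eq:s3}) are equivalent to
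\begin{equation}
\fm(\dot T_h,v)+\fb(\dot\psi_h,v)+\fa(\psi_h,v)=0
\quad\text{for all grid-functions }v, \label{Eq:weak}
\end{equation}
because the left hand side equals
$\langle Q,v\rangle+v_I(F_{h,I}^\cC+F_{h,I}^\cN)$. Note that
$\fb(w,w)=w_H^2+w_\infty^2$.

The form $\fa$ is positive definite. Indeed, if $\fa(w,w)=0$, then $w$ vanishes
at every point except possibly $\infty$, and so does $Dw$ on the characteristic
grid. Taking $v=1$ and $v=w$ in (\ref{Eq:SBP}) gives
$\omega_\infty(Dw)_\infty=-w_\infty$ and
$2\omega_\infty w_\infty(Dw)_\infty=-w_\infty^2$, so $w_\infty=0$. We write
$\|\cdot\|_\fa$ and $\|\cdot\|_\fm$ for the associated norms. For $U=(\psi_h,T_h)$ we
define the energy norm, with scalar product $(\cdot,\cdot)$, by
\[
\|U\|^2=\|\psi_h\|_\fa^2+\|T_h\|_\fm^2 .
\]

\subsection{The algorithm}
\label{Sec:algorithm}

Fix a time step $k$ and let $\tau_n=nk$. For each mode with $\ell\le L$:
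\begin{enumerate}
\item Sample $\psi$ on both grids, and $\dot\psi$ on the Cauchy grid, at
$\tau=0$. This gives $U(0)$.
\item On each step $[\tau_n,\tau_{n+1}]$ find the polynomial $U$ of degree at most
$p$ that starts from $U(\tau_n)$ and satisfies (\ref{Eq:s1})--(\ref{Eq:s3}) at
the $p$ Gauss points of the step.
\end{enumerate}
Finally set $\Psi_h=\sum_{\ell\le L}\psi_{h,\ell m}Y_{\ell m}$ and
$\Phi_h=\Psi_h/r$.

The time integrator is the implicit $p$-stage Gauss Runge-Kutta method. With
Lobatto operators the linear system is banded and has the same matrix at every
step, so a step costs $O(N)$ operations per mode.

\subsection{Solvability and energy balance}

\begin{theorem}\label{T:energy}
Let the operators be any that satisfy the requirements of subsection
\ref{Sec:grids}. System (\ref{Eq:s1})--(\ref{Eq:s3}) determines a unique
$\dot U=\cA U$ for every $U$ if and only if the kernel of $D$ on the
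characteristic grid consists of the constants. In that case the algorithm has a
unique solution for all initial values and all $k>0$, and
\begin{equation}
\tfrac12\|U(\tau_n)\|^2+\int_0^{\tau_n}
\bigl(\dot\psi_{h,H}^2+\dot\psi_{h,\infty}^2\bigr)\,d\tau=\tfrac12\|U(0)\|^2 .
\label{Eq:balance}
\end{equation}
\end{theorem}

The kernel condition is called nullspace consistency, and its link with
invertibility is known from SBP time integration \cite{RN}. Lemma
\ref{L:Poincare} below shows that the Lobatto operators satisfy it.

\begin{proof}
Equation (\ref{Eq:s1}) fixes $\dot\psi_h$ on the Cauchy grid, including $I$. The
remaining values must solve the square system
\[
2(D\dot\psi_h)_j=\bigl(q\psi_h-D(cD\psi_h)\bigr)_j,\qquad j\ne I,
\]
on the characteristic grid. Let $w_I=0$ and $(Dw)_j=0$ for $j\ne I$. Then
$0=2\langle Dw,w\rangle_\cN=-w_\infty^2$, and hence
$\omega_I^\cN(Dw)_I=\langle Dw,1\rangle_\cN=0$. So $Dw=0$, and the kernel condition
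gives $w=0$. Once $\dot\psi_h$ is known, the remaining equations give $\dot T_h$,
since $\mu>0$ in $\cC$. Conversely, if $Dw=0$ on the characteristic grid with $w$ not
constant, one can add $w-w_I$ to $\dot\psi_h$ there without changing any equation.

Let $\theta_j$ and $\varpi_j>0$ be the Gauss points and weights on $[0,1]$. If
$Z$ is a polynomial of degree at most $p$ with $Z(0)=0$, then $(Z',Z)/\theta$ is a
polynomial of degree at most $2p-2$. Therefore
\begin{equation}
\sum_j\frac{\varpi_j}{\theta_j}(Z',Z)(\theta_j)
=\tfrac12\|Z(1)\|^2+\tfrac12\int_0^1\frac{\|Z\|^2}{\theta^2}\,d\theta
\ge C_p^{-1}\max_{[0,1]}\|Z\|^2, \label{Eq:Gauss}
\end{equation}
where $C_p$ depends only on $p$. This is the classical coercivity property of
Gauss methods \cite{HW}. Taking $v=\dot\psi_h$ in (\ref{Eq:weak}) gives
\[
(\dot U,U)=-\dot\psi_{h,H}^2-\dot\psi_{h,\infty}^2
\]
at the Gauss points. If $U(\tau_n)=0$, then (\ref{Eq:Gauss}) forces $U=0$ on the
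step, so the square linear system for a step is invertible. Both sides of the
last identity have degree at most $2p-1$, and Gauss quadrature gives
(\ref{Eq:balance}).
\end{proof}

Let $\Pi$ be the $L_2$ projection in time onto functions that are polynomials of
degree at most $p-1$ on each step. On a step, $U-\Pi U$ is a multiple of the
Legendre polynomial of degree $p$, which vanishes at the Gauss points. The time
stepping can therefore be written as
\begin{equation}
\dot U=\cA\,\Pi U. \label{Eq:full}
\end{equation}

\section{Error estimates}
\label{Sec:errors}

From now on we use the Lobatto operators on the grids of subsection
\ref{Sec:grids}. By (\ref{Eq:graded}) we can fix $\eps\in(0,1/2)$ with
\begin{equation}
p/\beta\le3/2-3\eps. \label{Eq:eps}
\end{equation}
Constants $C$ may depend on $p$, $\beta$, $\eps$ and $r_i$. They never depend on
$h$, $k$, $\ell$, $L$ or $\tau$.

\subsection{Pointwise bounds from the energy}

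A central difference barely sees a grid-function that oscillates from point to
point, so it is not obvious that $Dw$ controls $w$.

\begin{lemma}\label{L:Poincare}
For any element lengths, and for $x\in K_\nu$,
\[
|w(x)-w_I|\le C_p\,G,\qquad G=\sum_{x_j>X_{\nu-1}}\omega_j|(Dw)_j| .
\]
\end{lemma}

\begin{proof}
Map $K_\eta$ affinely to $-1\le\xi\le1$ and write
$w=\alpha_\eta P_p(\xi)+y_\eta(\xi)$, where $P_p$ is the Legendre polynomial and
$y_\eta$ has degree at most $p-1$. The $p-1$ interior Lobatto points are the zeros of
$P_p'$, so $y_\eta'=h_\eta Dw/2$ at these points. These values determine $y_\eta'$,
which is zero if $p=1$. Hence $\sum_{\eta\ge\nu}\max|y_\eta'|\le C_pG$.

Put $d_\eta=\alpha_\eta-(-1)^p\alpha_{\eta+1}$. Since
$P_p'(-1)=-(-1)^pP_p'(1)$ and $P_p'(1)=p(p+1)/2$, equation (\ref{Eq:junction})
reads
\[
\tfrac12(h_\eta+h_{\eta+1})(Dw)(X_\eta)
=\tfrac12p(p+1)\,d_\eta+y_\eta'(1)+y_{\eta+1}'(-1).
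\]
This also holds for $\eta=N$ if quantities with index $N+1$ are set to zero.
Thus $\sum_{\eta\ge\nu}|d_\eta|\le C_pG$, and so $|\alpha_\eta|\le C_pG$ for
$\eta\ge\nu$. Continuity of $w$ gives $y_{\eta+1}(-1)-y_\eta(1)=d_\eta$ for
$\eta<N$. The total variation of the piecewise polynomial $y$ over
$K_\nu\cup\dots\cup K_N$ is therefore at most $C_pG$. Adding the bounds for $y$
and for the $\alpha_\eta$ proves the claim.
\end{proof}

On both our grids, each point of $K_\nu$ other than $X_0$ lies at distance at
least $(X_\nu-X_0)/C$ from $X_0$. Let $r_0>2M$. If a Cauchy point $r_j\ge r_0$
belongs to $K_\nu$, then $c$ is bounded below at all points occurring in $G$.
The Cauchy-Schwarz inequality then gives $|v_j-v_I|\le C(r_0)\|v\|_\fa$ for any
grid-function $v$. The points in the outer half of $\cC$ carry at least half of
its total weight, and $q\ge2M/r_i^3$, so one of them has $|v_j|\le C\|v\|_\fa$.
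Consequently
\begin{equation}
|v_j|\le C(r_0)\|v\|_\fa\qquad\text{for }r_0\le r_j\le r_i. \label{Eq:pointC}
\end{equation}
On the characteristic grid
\[
\sum_{x_j>\sigma_{\nu-1}}\frac{\omega_j}{c_j}
\le C\sum_{\eta\ge\nu}\frac{h_\eta}{\sigma_\eta^2}\le\frac{2C}{\sigma_\nu}.
\]
Lemma \ref{L:Poincare}, the Cauchy-Schwarz inequality and the bound for $v_I$ now
give
\begin{equation}
|v_j|\le C\sigma_\nu^{-1/2}\|v\|_\fa\qquad\text{for }x_j\in K_\nu\subset\cN.
\label{Eq:pointN}
\end{equation}

\subsection{Truncation error}

Let $\vp$ solve (\ref{Eq:wave}) and (\ref{Eq:match}). We use the same letter for
its samples on the grids. Its truncation error is the linear functional
\[
\rho[v]=\fm(\ddot\vp,v)+\fb(\dot\vp,v)+\fa(\vp,v),
\]
which we measure in the norm $\|\rho\|_*=\sup_{v\neq0}|\rho[v]|/\|v\|_\fa$.

\begin{lemma}\label{L:trunc}
If $A=[\vp]$ is finite, then
$\|\rho\|_*+s\|\dot\rho\|_*\le CA\,h^ps^{-\eps}$.
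\end{lemma}

\begin{proof}
Write $\delta u=Du-\p_xu$, and let $F$ be the exact flux of $\vp$. Use
(\ref{Eq:wave}) at the grid-points and sum $\langle F,Dv\rangle$ by parts. The
interface terms cancel by (\ref{Eq:match}), and those at $H$ and $\infty$ cancel
because $F=\dot\vp$ there. What remains is
\begin{equation}
\rho[v]=-\langle\gamma\,\delta\dot\vp+\delta F,v\rangle
+\langle c\,\delta\vp,Dv\rangle . \label{Eq:rho}
\end{equation}
Let $u_\nu$ be the Lobatto interpolant of a function $u$ on $K_\nu$, and let
$\delta_\nu u=u_\nu'-u'$. The usual interpolation bounds, with maxima over $K_\nu$,
are
\begin{equation}
|\delta_\nu u|\le Ch_\nu^p\max|u^{(p+1)}|,\qquad
|u_\nu'|\le C\max|u'|,\qquad
|u_\nu'|\le Ch_\nu^{-1}\max|u|. \label{Eq:interp}
\end{equation}
At a junction, $\delta u$ is the average of the two adjacent values of
$\delta_\nu u$, weighted by their quadrature weights. By convexity, weighted sums of
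$|\delta u|$ and $|\delta u|^2$ can be estimated element by element.

In $\cC$ the potential $q$ is bounded below. The first bound in
(\ref{Eq:interp}) shows that this region contributes at most
$CAh^ps^{-1+\eps}\|v\|_\fa\le CAh^ps^{-\eps}\|v\|_\fa$ to (\ref{Eq:rho}).

In $\cN$ put $z=\sigma+1/s$ and $z_\nu=\sigma_\nu+1/s$. Since $1/s\le z\le C$ and
$|\p_\sigma^nc|\le Cz^{2-n}$, it follows from (\ref{Eq:class}) that
\begin{equation}
|\p_\sigma^n\dot\vp|+|\p_\sigma^nF|+z|\p_\sigma^n\vp|\le CAs^{-1+\eps}z^{1-n},
\qquad 0\le n\le p+1. \label{Eq:Fbound}
\end{equation}
We claim that, at the grid-points of $K_\nu$,
\begin{equation}
|\delta_\nu\dot\vp|+|\delta_\nu F|+\sigma|\delta_\nu\vp|
\le CAs^{-1+\eps}(h_\nu/z_\nu)^p. \label{Eq:local}
\end{equation}
If $\nu\ge2$, or if $\nu=1$ and $s\sigma_1\le1$, then $z\ge z_\nu/C$ on $K_\nu$.
The claim then follows from the first bound in (\ref{Eq:interp}). In the
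remaining case the layer is thinner than the first element, and
$h_1/z_1\ge1/2$. We apply the second bound in (\ref{Eq:interp}) to $\dot\vp$ and
$F$, and the third to $\vp$. Then (\ref{Eq:Fbound}) with $n=0,1$ bounds the left
hand side of (\ref{Eq:local}) by $CAs^{-1+\eps}$, as required.

The grading gives $h_\nu\le Ch\,\sigma_\nu^{1-1/\beta}\le Ch\,z_\nu^{1-1/\beta}$.
By (\ref{Eq:eps}),
\[
(h_\nu/z_\nu)^p\le Ch^pz_\nu^{-3/2+3\eps}\le Ch^p\sigma_\nu^{-1/2+\eps}s^{1-2\eps}.
\]
So (\ref{Eq:local}) is at most $CAh^ps^{-\eps}\sigma_\nu^{-1/2+\eps}$. We use
(\ref{Eq:pointN}) in the first term of (\ref{Eq:rho}). In the second we use the
Cauchy-Schwarz inequality and $c\le\sigma^2$. The contribution of $\cN$ is then at
most
\[
CAh^ps^{-\eps}\Bigl[\sum_\nu h_\nu\sigma_\nu^{-1+\eps}
+\Bigl(\sum_\nu h_\nu\sigma_\nu^{-1+2\eps}\Bigr)^{1/2}\Bigr]\|v\|_\fa .
\]
Both sums are lower Riemann sums of convergent integrals, which proves the bound
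for $\rho$. Finally, $\dot\rho$ is the truncation error of $\dot\vp$, and $\dot\vp$
obeys the bounds just used with an extra factor $1/s$.
\end{proof}

\subsection{Stability}

The next estimate has no factor that grows with time.

\begin{lemma}\label{L:stab}
Let $E=(e,\vartheta)$ be continuous in $\tau$ and a polynomial of degree at most
$p$ on each step. Suppose that $\dot e=\Pi(\vartheta+g)$ on the Cauchy grid and that
\[
\fm(\dot\vartheta,v)+\fb(\dot e,v)+\fa(\Pi e,v)=(\Pi\rho)[v]+\fa(\Pi\zeta,v)
\]
for all grid-functions $v$, with given sources $g$, $\zeta$ and $\rho$. Then
\[
\sup_{\tau\ge0}\|E\|^2+\int_0^\infty(\dot e_H^2+\dot e_\infty^2)\,d\tau\le C_pB^2,
\]
where
\[
B=\|E(0)\|+\|\rho(0)\|_*
+\int_0^\infty\bigl(\|\dot\rho\|_*+k^{-1}\|g\|_\fm+k^{-1}\|\zeta\|_\fa\bigr)\,d\tau .
\]
\end{lemma}

\begin{proof}
Consider the first $n_0$ steps, and let $S$ be the maximum of $\|E\|$ over them.
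Since $E$ is piecewise polynomial, $\|\dot E\|\le C_pS/k$ there. We also have
$\|\rho\|_*\le B$. On each step $\Pi$ maps $L_1$ to $L_\infty$ with norm at most
$C_p/k$, so $\|\Pi\rho\|_*$, $\|\Pi g\|_\fm$ and $\|\Pi\zeta\|_\fa$ are at most $C_pB$.
The choice $v=\dot e$ gives
\begin{equation}
(\dot E,\Pi E)+\dot e_H^2+\dot e_\infty^2
=(\Pi\rho)[\dot e]+\fa(\Pi\zeta,\dot e)-\fm(\dot\vartheta,\Pi g). \label{Eq:id}
\end{equation}
When this is integrated over whole steps every $\Pi$ can be dropped, because
$\Pi\dot E=\dot E$. We integrate $\rho[\dot e]$ by parts in time and use
$\|E(0)\|^2\le BS$. For $n\le n_0$ this gives
\begin{equation}
\tfrac12\|E(\tau_n)\|^2+\int_0^{\tau_n}(\dot e_H^2+\dot e_\infty^2)\,d\tau\le C_pBS.
\label{Eq:ends}
\end{equation}

At the Gauss points $\Pi E=E$, and (\ref{Eq:id}) gives $k(\dot E,E)\le C_pBS$.
For $Z(\theta)=E(\tau_n+\theta k)-E(\tau_n)$ with $n<n_0$ we thus have
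$(Z',Z)\le C_pS(B+\|E(\tau_n)\|)$ at these points. Combining (\ref{Eq:Gauss}) and
(\ref{Eq:ends}),
\[
S^2\le C_p\bigl(BS+B^{1/2}S^{3/2}\bigr).
\]
Hence $S\le C_pB$. Insert this in (\ref{Eq:ends}) and let $n_0\to\infty$.
\end{proof}

\subsection{Convergence}

\begin{theorem}\label{T:main}
Let $p\ge1$, and let $\Phi$ be a solution with smooth, compactly supported data.
Let $\Psi_h$ be given by the algorithm of subsection \ref{Sec:algorithm}, with
Lobatto operators of degree $p$ and the grading (\ref{Eq:graded}). For any
$N\ge1$, $L\ge1$ and $0<k\le M$ put
\[
\Delta=h^p+k^p+L^{-p}.
\]
Then, along every generator of $\scri$ and of the horizon,
\begin{equation}
\sup_{\tau\ge0}|\Psi-\Psi_h|^2
+\int_0^\infty\bigl(|\Psi-\Psi_h|^2+|\dot\Psi-\dot\Psi_h|^2\bigr)\,d\tau
\le K^2\Delta^2. \label{Eq:main}
\end{equation}
Moreover, given $r_0>2M$, at all grid radii $r_0\le r<\infty$ and all angles,
\begin{equation}
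\sup_{\tau\ge0}|\Phi-\Phi_h|\le K\Delta. \label{Eq:bulk}
\end{equation}
The constant $K$ depends only on the data and on $p$, $\beta$, $r_i$ and $r_0$.
\end{theorem}

\begin{proof}
Fix a mode with $\ell\le L$ and put $\kappa=(1+\ell)A_{\ell m}(h^p+k^p)$.

\emph{Step 1: energy and flux.} Let $\vp$ be either $\psi$ or $W$. Let
$(\vp_h,\chi_h)$ be any solution of (\ref{Eq:full}) whose initial value is within
$C\kappa$ of $(\vp,\dot\vp)(0)$ in the energy norm. As is usual for Galerkin
methods in time \cite{FP}, we compare with the approximation
\[
(Ju)(\tau)=u(0)+\int_0^\tau\Pi\dot u\,d\tau'.
\]
It agrees with $u$ at each $\tau_n$ and reproduces polynomials of degree $p$. By
Taylor's theorem, on each step and in any norm,
\begin{equation}
\max|u-Ju|\le Ck^p\int_{\tau_n}^{\tau_{n+1}}|\p_\tau^{p+1}u|\,d\tau . \label{Eq:J}
\end{equation}
The pair $e=J\vp-\vp_h$, $\vartheta=J\dot\vp-\chi_h$ satisfies the hypotheses of
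Lemma \ref{L:stab}, with $g=\dot\vp-J\dot\vp$, $\zeta=J\vp-\vp$, and $\rho$ the
truncation error of $\vp$. By (\ref{Eq:class}) and the second bound in
(\ref{Eq:interp}),
\[
\|\p_\tau^{p+1}\vp\|_\fa+\|\p_\tau^{p+2}\vp\|_\fm\le C(1+\ell)A_{\ell m}s^{-p-1+\eps},
\]
which is integrable over $\tau\ge0$. Together with (\ref{Eq:J}) and Lemma
\ref{L:trunc} this gives $B\le C\kappa$. Hence
\begin{equation}
\sup_{\tau\ge0}\|\vp-\vp_h\|_\fa
+\|(\Pi\dot\vp-\dot\vp_h)_\infty\|_{L_2}\le C\kappa, \label{Eq:step1}
\end{equation}
where $L_2$ refers to $0\le\tau<\infty$.

Take first $\vp=\psi$, for which the initial error is zero, and let
$d=(\psi-\psi_h)_\infty$. Since
$\|(1-\Pi)\dot\psi_\infty\|_{L_2}\le Ck^p\|\p_\tau^{p+1}\psi_\infty\|_{L_2}$, we obtain
\begin{equation}
\|\dot d\|_{L_2}\le C\kappa. \label{Eq:news}
\end{equation}

\emph{Step 2: the waveform.} Integrating (\ref{Eq:news}) in time would cost a
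factor $\tau^{1/2}$. We avoid this by constructing a discrete time integral of
$\psi_h$. Define the grid-function $W_0$ by
\[
\fa(W_0,v)=-\fm(\dot\psi(0),v)-\fb(\psi(0),v)\qquad\text{for all }v.
\]
Let $V=(W_h,\chi_h)$ solve (\ref{Eq:full}) with $V(0)=(W_0,\psi(0)|_\cC)$. By
(\ref{Eq:s1}), (\ref{Eq:weak}) and Theorem \ref{T:energy}, $\cA V(0)=U(0)$.
Now $\cA V$ also solves (\ref{Eq:full}), so $\cA V=U$ at all times. It follows that
$\dot V=\Pi U$, and in particular $\dot W_h=\Pi\psi_h$.

Since $\dot W=\psi$, the definition of $W_0$ says that
$\fa(W(0)-W_0,v)=\rho(0)[v]$, where $\rho$ is the truncation error of $W$. Lemma
\ref{L:trunc} gives $\|W(0)-W_0\|_\fa\le C\kappa$. We may therefore apply
(\ref{Eq:step1}) with $\vp=W$, and find $\|\Pi d\|_{L_2}\le C\kappa$. Also
$\|d-\Pi d\|_{L_2}\le k\|\dot d\|_{L_2}$. With (\ref{Eq:news}) we conclude that
\[
\sup_{\tau\ge0}|d|^2\le\|d\|_{L_2}^2+\|\dot d\|_{L_2}^2\le C\kappa^2 .
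\]
The same argument applies with $H$ in place of $\infty$.

\emph{Step 3: summation over modes.} By (\ref{Eq:pointC}), (\ref{Eq:pointN}) and
(\ref{Eq:step1}), $|\psi-\psi_h|/r\le C(r_0)\kappa$ at the grid radii $r\ge r_0$. We
multiply the bounds for each mode by $|Y_{\ell m}|\le C(1+\ell)^{1/2}$ and sum over
$\ell\le L$. By Lemma \ref{L:decay} the sums are bounded by a multiple of
$h^p+k^p$, independently of $L$. By (\ref{Eq:class}), the omitted modes contribute
at most $C\sum_{\ell>L}\sum_m(1+\ell)^{1/2}A_{\ell m}=O(L^{-p})$ to each norm.
\end{proof}

In particular, the total energy radiated through $\scri$ converges with order
$p$, and so does the total energy absorbed by the black hole.

\subsection{Tail decay}

The constant $c_0$ in (\ref{Eq:Price}) vanishes only for data in a subspace of
codimension one \cite{Hintz}. Combining (\ref{Eq:Price}) with (\ref{Eq:main}) and
(\ref{Eq:bulk}) gives the following.

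\begin{corollary}
Suppose that $c_0\ne0$ in Theorem \ref{T:main}. For every $\eps>0$ and all
$\tau\ge1$,
\begin{align*}
\Psi_h|_{\scri}&=\tfrac14c_0\,\tau^{-2}\bigl[1+O(\tau^{-1+\eps}+\tau^2\Delta)\bigr],\\
\Phi_h&=c_0\,\tau^{-3}\bigl[1+O(\tau^{-1+\eps}+\tau^3\Delta)\bigr].
\end{align*}
The second formula holds at the grid radii in any fixed compact subset of
$(2M,\infty)$. The implied constants are independent of $\tau$, $h$, $k$ and $L$.
\end{corollary}

The computed tail thus has the correct exponent and amplitude for
$1\ll\tau\ll\Delta^{-1/2}$ at $\scri$, and for $1\ll\tau\ll\Delta^{-1/3}$ at finite
radius. These are the two decay rates observed numerically in \cite{Cal}. Some
upper limit on $\tau$ is unavoidable. The values at the times $\tau_n$ are generated
by the powers of a fixed matrix, so if they tend to zero they do so
exponentially.

\section{Conclusion}

We have shown that summation by parts does lead to a solvable and stable
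matching scheme, provided the two grids share the interface unknown and its
equation. For the scalar field on the Schwarzschild background, this replaces
the experimental fourth order convergence found in axisymmetry \cite{Cal} by a
theorem of arbitrary order in three dimensions. The theorem covers the fully
discrete scheme and holds uniformly along all of $\scri$ to the future of the
initial cone. Our scheme is implicit and spectral in the angles, and the proof
says nothing about the explicit ghost point algorithm of \cite{Cal}. We have not
shown that the condition $\beta>2p/3$ is necessary.

Theorem \ref{T:energy} and Lemma \ref{L:stab} use only the sign of the potential.
They apply unchanged to odd parity gravitational perturbations, for which
$\lambda+2M/r$ is replaced by $\lambda-6M/r$ and $\ell\ge2$. For a rotating black
hole the conserved energy is not positive, and a different argument is needed.
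The Einstein equations in Bondi-like gauges raise the further difficulty of weak
hyperbolicity \cite{Gia}, which lies in the continuum problem and is not
addressed here.

\end{document}
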